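\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\A{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the irrationality of three $p$-adic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In 2004 Calegari~\cite{Cal} used overconvergent modular forms to obtain
$p$-adic analogues of Ap\'ery's theorem. He showed that $\zeta_2(3)$,
$\zeta_3(3)$ and the $2$-adic Catalan constant $L_2(2,\chi)$ are irrational;
here $\chi$ is the non-trivial character modulo $4$.
Beukers~\cite{Beu} then gave a more elementary proof, based on continued
fractions. It treats $\zeta_p(3)$ and $L_2(2,\chi)$ separately, and uses
three-term recurrences, Zeilberger's algorithm, and a bound for the
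denominators of solutions of inhomogeneous differential equations of orders
two and three. Kawashima and Po\"els~\cite{KP} have recently generalized
that approach. A third method, due to Sprang~\cite{Spr}, takes Volkenborn
integrals of rational functions. With it Lai~\cite{Lai} recovered the case
of $\zeta_2(3)$ as part of a more general theorem.

We follow the third method, and treat all three numbers with the single
integral
$$S_n=\int f_x(t)f_y(t),\qquad
f_x(t)=\frac{(t+1)(t+2)\cdots(t+n)}{(t+x)(t+x+1)\cdots(t+x+n)}.$$
Two short computations suffice. The first (Lemma~\ref{lemma:padic}) finds
$\|S_n\|_p$ exactly when $n+1$ is a power of $p$, so it shows at once that
$S_n$ is small and that it is non-zero. The second (Lemma~\ref{lemma:sum})
writes $S_n$ as a linear form in $1$ and the period. The coefficients are
finite sums whose size and denominators can both be read off term by term.
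No modular form, recurrence, differential equation or hypergeometric
transformation is needed. The outside inputs are textbook facts about
Bernoulli numbers and binomial coefficients, and the prime number theorem.

Several ingredients are borrowed. For $x=y=1/4$ our integrand is, up to a
constant, the one used for the case $s=0$ of~\cite[Theorem~1.3]{Lai}.
The idea of taking $n=2^r-1$ to ensure non-vanishing also comes from that
paper, which adapts an argument of~\cite{Spr}. The resulting fractions are
the Pad\'e approximants of~\cite{Beu}, although we do not use this.
What we have not found in earlier work is the positive triple sum of
Lemma~\ref{lemma:sum}, and the use of $x\ne y$ to bring Catalan's constant
into the same argument. The triple sum replaces the estimates for
derivatives and the indirect treatment of the constant term in~\cite{Lai},
and an expansion in binomial coefficients replaces the calculus of
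difference quotients used there for non-vanishing.
We prove the irrationality of $\zeta_2(3)$ and $\zeta_3(3)$ in
Theorem~\ref{theorem:zeta}, and that of $L_2(2,\chi)$ in
Theorem~\ref{theorem:catalan}.

\section{Preliminary Remarks and Constructions}

\subsection{A Criterion in $\Q_p$}

We write $|\cdot|$ for the real absolute value and $\|\cdot\|_p$ for the
$p$-adic one, with $\|p\|_p=1/p$. We use the standard criterion in a form
which ignores powers of $p$ in the denominators.

\begin{lemma}\label{lemma:criterion}
Let $\xi\in\Q_p$. Let $p_n,q_n$ be rational numbers and $D_n$ positive
integers such that $D_np_n$ and $D_nq_n$ lie in $\Z[1/p]$. Suppose that,
along some infinite sequence of $n$,
$$0<D_n\,(|p_n|+|q_n|)\,\|q_n\xi-p_n\|_p\longrightarrow0.$$
Then $\xi$ is irrational.
\end{lemma}

\begin{proof}
Every non-zero $z\in\Z[1/p]$ satisfies $|z|\,\|z\|_p\ge1$. If $\xi=a/b$
with $a,b\in\Z$, take $z=bD_n(q_n\xi-p_n)$. This shows that the displayed
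quantity is at least $1/\max\{|a|,|b|\}$.
\end{proof}

\subsection{The Volkenborn Integral and $p$-adic $L$-values}

The material of this subsection is standard; see~\cite[Chapter~5]{Rob}
and~\cite[\S5]{Beu}. Let $\A$ be the ring of power series $g=\sum g_it^i$
over $\Q_p$ with $g_i\to0$, normed by $\max\|g_i\|_p$. It contains
$1/(t+x)$ whenever $\|x\|_p>1$, and $t\mapsto t+1$ acts on it isometrically.
Let $B_i(x)$ be the Bernoulli polynomials and $B_i=B_i(0)$. The
von Staudt--Clausen theorem gives $\|B_i\|_p\le p$, so the
\emph{Volkenborn integral}
$$\int g(t):=\sum_{i\ge0}g_iB_i$$
is a continuous linear form on $\A$. It satisfies $\int(t+x)^k=B_k(x)$.
Since $B_k(1)-B_k(0)$ is $1$ for $k=1$ and $0$ otherwise, linearity and
continuity give
\begin{equation}\label{eq:shift}
\int g(t+1)=\int g(t)+g'(0).
\end{equation}

Put $P_k(t)=\binom{t+k}{k}$. As $P_k(-1-t)=(-1)^k\binom tk$, the
polynomials $P_0,\ldots,P_d$ form a $\Z$-basis of the integer-valued
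polynomials of degree at most $d$. Taking $g=\binom{t+k}{k+1}$
in~\eqref{eq:shift} gives
\begin{equation}\label{eq:binomial}
\int P_k(t)=\frac1{k+1}.
\end{equation}
In particular $\|\int g\|_p\le d+1$ if $g$ is integer-valued of degree $d$.

From now on $p$ is $2$ or $3$, and $F$ is $4$ or $3$ respectively.
The periods of~\cite{Cal} are the $p$-adic limits
$$\zeta_p(3)=\lim_{N\to\infty}\zeta(3-2p^N),\qquad
L_2(2,\chi)=\lim_{N\to\infty}L(2-2^N,\chi).$$
(The second is denoted $\zeta_2(2)$ in~\cite{Beu}.)

\begin{lemma}\label{lemma:periods}
We have
$$\int\frac1{(t+1/F)^2}=F^3\zeta_p(3),\qquad\text{and, for $p=2$,}\qquad
\int\frac1{(t+1/4)(t+3/4)}=32\,L_2(2,\chi).$$
\end{lemma}

\begin{proof}
For a character $\psi$ modulo $F$ and $k\ge1$ one has the classical formula
$L(1-k,\psi)=-\frac{F^{k-1}}k\sum_{a=1}^F\psi(a)B_k(a/F)$
\cite[Chapter~4]{Was}. The only units modulo $F$ are $\pm1$, and
$B_k(1-x)=B_k(x)$ for even $k$. Hence
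\begin{align*}
(1-p^{k-1})\zeta(1-k)&=-\frac2{kF}\int(Ft+1)^k\qquad(k\text{ even}),\\
L(1-k,\chi)&=-\frac1{4k}\int\bigl((4t+1)^k-(4t+3)^k\bigr).
\end{align*}
Take $k=2p^N-2$ in the first line and $k=2^N-1$ in the second. Now let
$N\to\infty$, noting that $g^{p^N}\to1$ in $\A$ for every $g\in1+p\Z[t]$.
\end{proof}

\subsection{The Linear Forms}

Fix $x,y\in\{1/F,\,1-1/F\}$. For $n\ge1$, with $f_x$ as in the
introduction, put
$$\xi=\int\frac1{(t+x)(t+y)},\qquad R(t)=f_x(t)f_y(t),\qquad S_n=\int R(t).$$
We begin with the $p$-adic size of $S_n$.

\begin{lemma}\label{lemma:padic}
If $n+1=p^r$, then $\|S_n\|_p=(n+1)^3F^{-3n-2}$. In particular $S_n\ne0$.
\end{lemma}

\begin{proof}
For $j\in\Z$ the integers $F(x+j)$ and $F(y+j)$ are prime to $p$. Expanding
in geometric series therefore gives
$$R(t)=F^{2n+2}\,n!^2\,P_n(t)^2\sum_{i\ge0}c_iF^it^i,\qquad
c_i\in\Z_p,\quad c_0\in\Z_p^\times.$$
We show that the term $i=0$ dominates the integral. Write
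$P_n^2=\sum_{k=0}^{2n}e_kP_k$ with $e_k\in\Z$. Evaluating successively at
$t=-1,-2,\ldots,-n-1$ gives $e_0=\cdots=e_{n-1}=0$ and $e_n=(-1)^n$.
By~\eqref{eq:binomial},
$$\int P_n(t)^2=\frac{(-1)^n}{n+1}+\frac{e_{n+1}}{n+2}+\cdots
+\frac{e_{2n}}{2n+1}.$$
Only the first denominator is divisible by $p^r$, so
$\|\int P_n^2\|_p=n+1$. For $i\ge1$ the polynomial $t^iP_n^2$ is
integer-valued of degree $2n+i$, so
$$\Bigl\|F^i\int t^iP_n(t)^2\Bigr\|_p\le\frac{2n+i+1}{F^i}
\le\frac{i+1}{3^i}\,(n+1)\le\frac23\,(n+1).$$
Thus $\|S_n\|_p=(n+1)F^{-2n-2}\|n!\|_p^2$. Finally, $n!$ has valuation
$n/(p-1)-r$, and $p^{2/(p-1)}=F$, so $\|n!\|_p^2=(n+1)^2F^{-n}$.
\end{proof}

In what follows $u$ runs over $x,x+1,\ldots,x+n$ and $v$ runs over
$y,y+1,\ldots,y+n$. Define $a_u$ and $b_v$ by the partial fraction
expansions
$$f_x(t)=\sum_u\frac{a_u}{t+u},\qquad f_y(t)=\sum_v\frac{b_v}{t+v}.$$
Let $d_n$ be the least common multiple of $1,\ldots,n$. The prime number
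theorem says that $d_n=e^{n+o(n)}$.

\begin{lemma}\label{lemma:weights}
The $a_u$ are positive and have sum $1$. They lie in $\Z[1/p]$, and so does
$d_na_u/(m-u)$ for every integer $1\le m\le n$. The same statements hold for
the $b_v$.
\end{lemma}

\begin{proof}
For $u=x+j$ we have $a_u=(-1)^j\binom njP_n(-u)$. Exactly $j$ of the factors
$1-u,\ldots,n-u$ are negative, so $a_u>0$. Also
$\sum a_u=\lim_{t\to\infty}tf_x(t)=1$.

An integer-valued polynomial maps $\Z_\ell$ to itself for every prime
$\ell$, and so maps $\Z[1/p]$ to itself. This applies to $P_n(t)$. It also
applies to $d_nP_n(t)/(t+m)$, because of the familiar identities
$$\frac{P_n(t)}{t+m}=\frac{P_{m-1}(t)\,P_{n-m}(t+m)}{m\binom nm},\qquad
\frac1{m\binom nm}=\sum_{i=0}^{n-m}\binom{n-m}i\frac{(-1)^i}{m+i}.$$
(Both sides of the second equal the real integral
$\int_0^1s^{m-1}(1-s)^{n-m}\,ds$.)
\end{proof}

The next identity is the main step.

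\begin{lemma}\label{lemma:sum}
Put $w_{uv}=(y-x)/(v-u)$ if $u\ne v$, and $w_{uv}=1$ if $u=v$. Then
$S_n=q_n\xi-p_n$, where
$$q_n=\sum_{u,v}a_ub_vw_{uv},\qquad
p_n=\sum_{u,v}\sum_m\frac{a_u}{|m-u|}\cdot\frac{b_v}{|m-v|}\cdot
\frac1{|u-v|},$$
and $m$ runs over the integers between $u$ and $v$.
\end{lemma}

\begin{proof}
Since $R$ vanishes at infinity, $R=R_0+\cdots+R_n$, where $R_k$ is the sum
of the principal parts of $R$ at its poles in the real interval $(-k-1,-k)$.
Applying~\eqref{eq:shift} to $R_k(t-m)$ and summing over $1\le m\le k\le n$
gives
\begin{equation}\label{eq:split}
S_n=\int\sum_{k=0}^nR_k(t-k)+\sum_{m=1}^nT_m'(-m),\qquad
T_m:=R_m+\cdots+R_n.
\end{equation}

The operation $R\mapsto\sum_kR_k(t-k)$ is linear: it translates each
principal part so that its pole lies in $(-1,0)$. It sends $1/((t+u)(t+v))$
to $w_{uv}/((t+x)(t+y))$. This is clear if $u=v$, and otherwise follows from
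$$\frac1{(t+u)(t+v)}=\frac1{v-u}\Bigl(\frac1{t+u}-\frac1{t+v}\Bigr).$$
So the first term of~\eqref{eq:split} is $q_n\xi$.

Now fix $m$ with $1\le m\le n$. The residues of $T_m(t)/(t+m)^2$ sum to zero,
and $R-T_m$ has no pole to the left of $-m$. Hence $-T_m'(-m)$ is the sum of
the residues of $R(t)/(t+m)^2$ to the left of $-m$. Both $f_x$ and $f_y$
vanish at $-m$, so dividing either by $t+m$ creates no new pole, and
$$\frac{R(t)}{(t+m)^2}=\frac{f_x(t)}{t+m}\cdot\frac{f_y(t)}{t+m}
=\sum_{u,v}\frac{a_ub_v}{(m-u)(m-v)}\cdot\frac1{(t+u)(t+v)}.$$
If $u$ and $v$ are on the same side of $m$, the residues of $1/((t+u)(t+v))$
to the left of $-m$ sum to $0$. If $m$ lies between $u$ and $v$, they sum to
$-1/|u-v|$, and then $(m-u)(m-v)<0$. So the second term of~\eqref{eq:split}
is $-p_n$.
\end{proof}

The Archimedean estimate is now immediate. Since $v-u\in\frac12\Z$ and
$|y-x|\le\frac12$, we have $|w_{uv}|\le1$. In the sum for $p_n$ there are at
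most $n$ values of $m$ for each pair $(u,v)$, and they satisfy
$|m-u|,|m-v|\ge\frac14$ and $|u-v|\ge\frac12$. The weights $a_ub_v$ are
positive with sum $1$, so
\begin{equation}\label{eq:size}
|q_n|\le1,\qquad|p_n|\le32n.
\end{equation}

\section{Irrationality of $\zeta_2(3)$ and $\zeta_3(3)$}

Take $x=y=1/F$, so that $\xi=F^3\zeta_p(3)$ by Lemma~\ref{lemma:periods}.
In this case $q_n=\sum a_u^2$.

\begin{theorem}\label{theorem:zeta}
The numbers $\zeta_2(3)$ and $\zeta_3(3)$ are irrational.
\end{theorem}

\begin{proof}
In each term of $p_n$, the number $|u-v|$ is an integer between $1$ and $n$.
Together with Lemma~\ref{lemma:weights}, this shows that each of the three
factors of that term lies in $d_n^{-1}\Z[1/p]$. Also $q_n\in\Z[1/p]$.
So we may take $D_n=d_n^3$ in Lemma~\ref{lemma:criterion}. For $n=p^r-1$,
Lemma~\ref{lemma:padic} and~\eqref{eq:size} give
$$0<D_n(|p_n|+|q_n|)\,\|S_n\|_p\le d_n^3\,(32n+1)(n+1)^3F^{-3n-2}
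=(e/F)^{3n+o(n)}.$$
This tends to zero because $e<3\le F$.
\end{proof}

For example, when $p=3$ and $n=2$ the $a_u$ are $\frac59,\frac29,\frac29$,
and $S_2=11\zeta_3(3)-\frac{23}{12}$ has $3$-adic absolute value $3^{-5}$.
The argument stops at $p=3$ because for larger primes there are units other
than $\pm1$ modulo $p$, and Lemma~\ref{lemma:periods} becomes a sum of
several integrals.

\section{The $2$-adic Analogue of Catalan's Constant}

Take $p=2$, $x=1/4$ and $y=3/4$, so that $\xi=32L_2(2,\chi)$ by
Lemma~\ref{lemma:periods}. Only the denominator changes.

\begin{theorem}\label{theorem:catalan}
The number $L_2(2,\chi)$ is irrational.
\end{theorem}

\begin{proof}
Now $2|u-v|$ is an odd integer not exceeding $2n+1$, so $w_{uv}$ and
$1/|u-v|$ lie in $d_{2n+1}^{-1}\Z$. By Lemma~\ref{lemma:weights} we may take
$D_n=d_n^2d_{2n+1}=e^{4n+o(n)}$ in Lemma~\ref{lemma:criterion}.
For $n=2^r-1$, Lemma~\ref{lemma:padic} and~\eqref{eq:size} give
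$$0<D_n(|p_n|+|q_n|)\,\|S_n\|_2\le(e^4/64)^{n+o(n)}.$$
This tends to zero because $e^4<55$.
\end{proof}

Here $S_1=16L_2(2,\chi)-\frac83$ has $2$-adic absolute value $2^{-7}$, in
agreement with the expansion of $L_2(2,\chi)$ given in~\cite[\S4]{Cal}.

Calegari states his result for $L_2(2,\chi)$, and a lemma for $\zeta_2(3)$,
as the existence of approximations with exponent
$1.16188\ldots-\epsilon$. That form follows from irrationality by
Dirichlet's box principle, and we include the deduction for completeness.

\begin{corollary}
Let $\eta\in\Q_p$ be one of $\zeta_2(3)$, $\zeta_3(3)$, $L_2(2,\chi)$.
There are integers $X_N,Y_N$ with $Y_N\to\infty$ such that, for every
$\theta<2$ and all large $N$,
$$0<\Bigl\|\eta-\frac{X_N}{Y_N}\Bigr\|_p\le\max\{|X_N|,|Y_N|\}^{-\theta}.$$
\end{corollary}

\begin{proof}
We may assume $\theta\ge1$. Fix $s\ge0$ with $p^s\eta\in\Z_p$. For $N\ge1$
the box principle gives integers $(a,b)\ne(0,0)$ with $|a|,|b|\le p^N$ and
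$bp^s\eta\equiv a\pmod{p^{2N}}$. Necessarily $b\ne0$, and we may take $b>0$.
The exact power $p^h$ dividing $b$ also divides $a$. Put $X_N=Np^{-h}a$ and
$Y_N=Np^{s-h}b\ge N$. Then
$$\max\{|X_N|,|Y_N|\}^\theta\,\Bigl\|\eta-\frac{X_N}{Y_N}\Bigr\|_p
\le(Np^{s+N-h})^\theta\,p^{s+h-2N}\le N^2p^{3s-(2-\theta)N}\longrightarrow0,$$
and the left side is non-zero because $\eta$ is irrational.
\end{proof}

\noindent\textbf{Remark.} Upper bounds for irrationality measures are not
stated in~\cite{Cal}, but they can be extracted from its constructions;
see~\cite[\S2.1]{LSZ}. We do not claim those bounds here.

\end{document}
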